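\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{exm}[equation]{Example}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Sp}{\mathrm{Sp}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tel}{tel}
\DeclareMathOperator*{\colim}{colim}

\title{Symmetric objects and naive spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

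\begin{document}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Naive $X$-spectra are known to invert an object $X$ whenever a cyclic permutation of some $X^{\otimes n}$ is homotopic to the identity \cite{Voe,Hov,Rob,BEH}.
We determine when this condition is local, and we identify the objects that naive spectra invert in the basic examples from algebra and topology, without assuming dualizability or compactness.
The main results are Theorems \ref{thm:descent} and \ref{thm:cons} (for odd $n \ge 5$ the condition on the $n$-cycle satisfies descent, and in additive categories it is detected by conservative families of functors), Theorem \ref{thm:rank} (in the examples, naive spectra invert $X$ if and only if $X$ has rank at most one over every field) and Theorem \ref{thm:sharp} (descent fails for all other $n$, including the customary $n=3$).
We do not obtain a classification for arbitrary spectra, where the rank criterion is false (Example \ref{exm:necessary}).

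\subsection*{Notation and conventions}
For $\infty$-categories we follow \cite{HA}.
An object $X$ of a symmetric monoidal $\infty$-category $\C$ determines a pointed map $B\Sigma_n \to \C^\simeq$, where the base point of the target is $X^{\otimes n}$.
For $n \ge 2$ we call $X$ \emph{$n$-symmetric} if the $n$-cycles map to $1 \in \pi_0\Aut(X^{\otimes n})$.
We call $X$ \emph{symmetric} if this holds for some $n$.

Suppose that $\C$ is presentably symmetric monoidal.
We write $\C[X^{-1}]$ for the initial presentably symmetric monoidal $\C$-algebra in which $X$ is invertible \cite[\S2.1]{Rob}.
For a $\C$-module $\M$ in $Pr^L$ we put
\[ \tel_X\M = \colim\bigl(\M \xrightarrow{X \otimes} \M \xrightarrow{X \otimes} \cdots\bigr). \]
Its objects are the \emph{naive $X$-spectra}, that is, sequences $(W_0, W_1, \dots)$ in $\M$ with equivalences $W_i \simeq \Hom(X, W_{i+1})$.
There is a canonical $\C$-linear functor $\tel_X\C \to \tel_X \C[X^{-1}] \simeq \C[X^{-1}]$.

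\section{Descent}
In an ordinary category the triviality of a permutation is an equation, and so it can be checked locally (see \cite[\S4.3]{Bra} for sheaves of modules).
In an $\infty$-category one has to glue homotopies instead.
This turns out to be possible as soon as the alternating group is perfect.
Perfectness has been exploited before in the group completion theorem; see \cite{Nik} and the use of the $5$-cycle in \cite[proof of Proposition 3.2]{BEH}.

\begin{thm} \label{thm:descent}
Let $n \ge 5$ be odd and let $\C = \lim_i \C_i$ be any limit of symmetric monoidal $\infty$-categories.
An object $X = (X_i)_i \in \C$ is $n$-symmetric if and only if every $X_i$ is.
\end{thm}

\begin{exm}
Given a sheaf of symmetric monoidal $\infty$-categories on a site, a section which is locally $5$-symmetric is $5$-symmetric.
An object with a group action is $5$-symmetric in $\Fun(BG, \C)$ if its underlying object is $5$-symmetric in $\C$.
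\end{exm}

The proof rests on three observations.

(0) The permutations $s = (1\,4\,2)$ and $t = (1\,2\,3\,4\,5)$ generate $A_5$ and satisfy $s^3 = t^5 = (st)^2 = 1$.
For odd $n \ge 5$ the group $A_n$ is simple and contains the $n$-cycles.
Hence a homomorphism out of $\Sigma_n$ kills the $n$-cycles if and only if it kills $A_5 \subset A_n$.

(1) Let $P$ be the $2$-complex of the presentation
\[ \langle s, t \mid (st)^2s^{-3},\ (st)^2t^{-5} \rangle \]
of the binary icosahedral group.
By (0) there is a pointed map $P \to BA_5$ which is surjective on $\pi_1$.
The cellular differential of $P$ has matrix $\left(\begin{smallmatrix} -1 & 2 \\ 2 & -3\end{smallmatrix}\right)$, of determinant $-1$.
Thus $P$ is acyclic and $\Sigma P$ is contractible.

(2) For a pointed map $a: P \to Z$, let $N(a)$ be the space of pointed nullhomotopies of $a$.
Then $N(a)$ is contractible if $\pi_1(a)$ is trivial, and empty otherwise.
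This is the standard mechanism behind the plus construction (compare \cite{BC}).
Indeed if $\pi_1(a)$ is trivial then $a$ lifts to the universal cover $\tilde Z$ of the base point component.
Since $P$ has dimension $2$, pointed maps $P \to \tilde Z$ are classified by $H^2(P, \pi_2 Z) = 0$.
So $N(a)$ is nonempty, and hence equivalent to $\Omega\Map_*(P, Z) \simeq \Map_*(\Sigma P, Z) \simeq *$.
The other case is clear.

\begin{proof}[Proof of Theorem \ref{thm:descent}]
Consider the composite
\begin{equation} \label{eq:aX}
a_X: P \to BA_5 \to B\Sigma_n \to \C^\simeq.
\end{equation}
By (0), (1) and (2), the space $N(a_X)$ is contractible if $X$ is $n$-symmetric, and empty otherwise.
The same holds for each $X_i$.
We have $\C^\simeq \simeq \lim_i \C_i^\simeq$ as pointed spaces, and $a_X$ has components $a_{X_i}$.
Path spaces commute with limits, so $N(a_X) \simeq \lim_i N(a_{X_i})$.
This limit is contractible if all of its terms are, and empty if one of them is.
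\end{proof}

\section{Conservative families}
Passing to homology, to stalks or to fibres does not present a category as a limit.
In the additive setting such tests can be used all the same.
The closest result we know concerns the flip on $A \otimes A$ for a $C^*$-algebra $A$ in the bootstrap class, whose triviality in $KK$-theory is decided in \cite{Tik,EST} by computing with the possible $K$-groups.

\begin{thm} \label{thm:cons}
Let $n \ge 5$ be odd and let $\C$ be a symmetric monoidal $\infty$-category whose homotopy category $h\C$ is additive.
Let $F_i: h\C \to \mathcal{A}_i$ be a jointly conservative family of additive functors to additive categories.
Then $X \in \C$ is $n$-symmetric if and only if the $n$-cycles act as the identity on $F_i(X^{\otimes n})$ for every $i$.
\end{thm}

The functors $F_i$ need not be monoidal or exact.
The proof is a form of Nakayama's lemma for the augmentation ideal of a perfect group, made explicit by the Fox Jacobian \cite{Fox} of the complex $P$.

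\begin{proof}
In $\Z[A_5]$ put $a = 1 + s + s^2$, $b = 1 + t + \dots + t^4$ and $c = 1 + st$.
We have $a(s-1) = 0$, $b(t-1) = 0$ and $c(s-1) + cs(t-1) = c(st-1) = 0$.
Therefore
\begin{equation} \label{eq:fox}
J \begin{pmatrix} s-1 \\ t-1 \end{pmatrix} = 0, \quad\text{where}\quad J = \begin{pmatrix} c-a & cs \\ c & cs-b \end{pmatrix}.
\end{equation}
Let $Y$ be an object with an $A_5$-action in an additive category, so that $J$ acts on $Y \oplus Y$.
We claim that the action is trivial if and only if $J$ acts invertibly.
If the action is trivial, then $J$ acts through the matrix $\left(\begin{smallmatrix} -1 & 2 \\ 2 & -3\end{smallmatrix}\right) \in \mathrm{GL}_2(\Z)$.
If $J$ acts invertibly, then \eqref{eq:fox} shows that $s - 1$ and $t - 1$ act as zero.
This proves the claim.

Now take $Y = X^{\otimes n}$ and suppose that the $n$-cycles act trivially on each $F_i(Y)$.
Then so does $A_5$, and hence $J$ is invertible on each $F_i(Y \oplus Y)$.
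By conservativity $J$ is invertible on $Y \oplus Y$.
So $A_5$ acts trivially on $Y \in h\C$, which means that $X$ is $n$-symmetric.
The converse is obvious.
\end{proof}

\begin{exm}
A spectrum $X$ is $5$-symmetric if and only if the $5$-cycles act trivially on $\pi_*(X^{\otimes 5})$.
For $A$ in the bootstrap class, the cyclic permutation of $A^{\otimes 5}$ is the identity in $KK$-theory if and only if it induces the identity on $K_*(A^{\otimes 5})$.
\end{exm}

\begin{exm}
If $S$ is a noetherian scheme of finite dimension, then the pullbacks $\mathcal{SH}(S) \to \mathcal{SH}(k(x))$ for $x \in S$ are jointly conservative \cite[Proposition B.3]{BH}.
So a motivic spectrum over $S$ is $5$-symmetric if and only if all of its fibres are.
\end{exm}

\begin{cor}
Let $\C$ be stable and presentably symmetric monoidal.
\begin{enumerate}
\item For odd $n \ge 5$, the $n$-symmetric objects are closed under sifted colimits.
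In particular filtered colimits of invertible objects are symmetric.
\item If $\C$ has no nonzero $\otimes$-nilpotent objects, then every symmetric object is $5$-symmetric.
\end{enumerate}
\end{cor}
\begin{proof}
(1) Let $I$ be sifted and give $\Fun(I, \C)$ the pointwise tensor product.
The evaluation functors are jointly conservative, so a diagram of $n$-symmetric objects is $n$-symmetric by Theorem \ref{thm:cons}.
Since $I$ is sifted, $\colim: \Fun(I, \C) \to \C$ is symmetric monoidal.
For the last sentence, recall that invertible objects are $3$-symmetric \cite[Lemma 4.17]{Dug}, and hence $5$-symmetric.

(2) Let $X$ be $m$-symmetric, and let $\Lambda$ be the cofibre of $J$ acting on $X^{\otimes 5} \oplus X^{\otimes 5}$.
Choose $j \ge 1$ with $5j + 5 \ge m$.
The kernel of $\Sigma_{5j+5} \to \pi_0\Aut(X^{\otimes 5j+5})$ is a normal subgroup containing an $m$-cycle, so it contains $A_{5j+5}$.
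Hence $\Lambda \otimes X^{\otimes 5j} = 0$.
As $\Lambda^{\otimes j}$ is a finite extension of shifts of $X^{\otimes 5j}$, we get $\Lambda^{\otimes j+1} = 0$.
So $\Lambda = 0$, and $X$ is $5$-symmetric by the claim in the proof of Theorem \ref{thm:cons}.
\end{proof}

Without additivity, colimits over $P$ can take the place of the matrix $J$.

\begin{prop} \label{prop:unstable}
Let $n \ge 5$ be odd, let $\C$ be a symmetric monoidal $\infty$-category with finite colimits, and let $X \in \C$.
Let $F_i: \C \to \D_i$ be symmetric monoidal functors to stable $\infty$-categories which preserve finite colimits.
Suppose that the $F_i$ are jointly conservative on a full subcategory which contains $X^{\otimes n}$ and is closed under finite colimits.
If every $F_iX$ is $n$-symmetric, then so is $X$.
\end{prop}
\begin{proof}
Put $Y = X^{\otimes n}$ and regard \eqref{eq:aX} as a finite diagram $a_X: P \to \C$.
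The base point gives a map $u: Y \to \colim a_X$.
By observation (2) the diagram $F_i a_X$ is constant.
So $F_i(u)$ is the base point inclusion $F_iY \to \Sigma^\infty P_+ \otimes F_iY$, which is an equivalence because $P$ is acyclic.
Hence $u$ is an equivalence.
Since $P$ is connected, the colimit cocone then identifies $a_X$ with a constant diagram.
Thus $\pi_1P$, and with it $A_5$, acts trivially on $Y$.
\end{proof}

\begin{exm}
Over a perfect field, motivic localization preserves simple connectivity \cite[Theorem 6.38]{Mor}, and $\Sigma^\infty_{S^1}$ is conservative on simply connected pointed motivic spaces \cite[Corollary 2.23]{WW}.
So a connected pointed motivic space $X$ is $5$-symmetric as soon as $\Sigma^\infty_{S^1}X$ is.
\end{exm}

\section{Naive spectra}
Let $G$ be a compact Lie group.
We consider a category $\C$, an object $X \in \C$ and a family $\K$ of homology theories of one of the following four kinds.
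\begin{enumerate}
\item[(a)] $\C = D_{qc}(S)$ for a locally noetherian scheme $S$, and $X$ is arbitrary.
The family $\K$ consists of the derived fibres at the points of $S$.
\item[(b)] $\K$ is any set of Morava $K$-theories, where we allow $H\Q$ and $H\F_p$.
The category $\C$ is the Bousfield localization of $\Sp$ at their sum, and $X$ is arbitrary.
This includes the $E(h)$-local, the $K(h)$-local and the harmonic categories.
\item[(c)] $\C$ is the category of genuine $G$-spectra, and all geometric fixed point spectra $\Phi^HX$ are bounded below.
The family $\K$ consists of the $H_*(\Phi^H(-), k)$, for $H \subset G$ closed and $k$ a prime field.
\item[(d)] $\C$ is the category of pointed $G$-spaces, and all fixed point spaces $X^H$ are connected.
The family $\K$ consists of the $\tilde H_*((-)^H, k)$, for $H \subset G$ closed and $k$ a prime field.
\end{enumerate}
We denote a member of $\K$ by the same letter $K$ as its ring (spectrum) of coefficients, and write $K_*X$ for its value on $X$.
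This is a module over the graded field $K_*$.

Campion \cite{Cam} shows that, under mild hypotheses, a \emph{dualizable} symmetric object is invertible on one direct factor of the category and zero on the other.
For ordinary modules, Brandenburg \cite[\S4.3]{Bra} shows that a \emph{finitely generated} module has trivial flip exactly when it is locally cyclic, and Sawin has classified the modules with trivial flip over Dedekind domains (on MathOverflow).
The next theorem needs no finiteness condition on $X$, and shows in addition that symmetry is necessary for naive spectra to invert $X$.

\begin{thm} \label{thm:rank}
In each of the situations (a)--(d), the following are equivalent.
\begin{enumerate}
\item[(i)] $X$ is $5$-symmetric.
\item[(ii)] $X$ is symmetric.
\item[(iii)] The functor $\tel_X\C \to \C[X^{-1}]$ is an equivalence.
\item[(iv)] $\dim_{K_*} K_*X \le 1$ for every $K \in \K$.
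\end{enumerate}
\end{thm}

\begin{exm}
Let $R$ be a regular noetherian ring.
The injective hull of $R/\mathfrak p$ is a shift of $R\Gamma_{\mathfrak p}R_{\mathfrak p}$, so its derived fibre has dimension one at $\mathfrak p$ and vanishes at all other primes.
Thus naive spectra invert any bounded complex of injective $R$-modules in which no indecomposable injective occurs twice.
\end{exm}

We shall use the following result of Bachmann \cite[Proposition 2.1]{Bac}.
\begin{equation} \label{eq:retract}
\text{If an invertible object is a retract of a symmetric object, then the retraction is an equivalence.}
\end{equation}

\begin{exm} \label{exm:necessary}
The hypotheses of Theorem \ref{thm:rank} cannot be dropped.
If $I \ne 0$ is invisible to $\K$, then $\1 \oplus I$ satisfies (iv) but is not symmetric, by \eqref{eq:retract}.
In $\Sp$ the spectrum $KU/p$ is invisible to ordinary homology.
The Brown--Comenetz dual of the sphere is invisible to all Morava $K$-theories as well \cite[Appendix B]{HS}.
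In the same way, the disconnected pointed space $P_+$ satisfies (iv) but is not symmetric.
\end{exm}

Here are the remaining inputs for the proof.

(0) Every symmetric object of a presentably symmetric monoidal $\infty$-category satisfies (iii).
This is \cite[Corollary 2.22]{Rob} for $3$-symmetric objects and \cite[Proposition 5.1]{BEH} in general.

(1) Each $K \in \K$ is an $\mathbb E_1$-ring (see \cite{Robinson} for Morava $K$-theory).
Its category of modules $\M_K$ is a $\C$-module, and $K_*X = \pi_*(X \otimes K)$.
Since $K_*$ is a graded field, there are K\"unneth isomorphisms, and $\pi_*$ identifies $h\M_K$ with the category of graded $K_*$-modules.
In particular, for every nonzero map $f$ in $\M_K$ there are maps $g, g'$ such that $g'fg$ is the identity of a shift of $K$.
It follows that an exact functor $\iota$ out of $\M_K$ with $\iota K \ne 0$ is faithful on homotopy categories.

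(2) If the $3$-cycles act trivially on $K_*(X^{\otimes 3})$, then $V = K_*X$ has dimension at most one.
To see this we may assume that $V \ne 0$.
If $K$ has a homotopy commutative product, then $K_*(-)$ is a symmetric monoidal functor to graded $K_*$-modules.
So $V$ is symmetric and has a one-dimensional retract, and \eqref{eq:retract} applies.

The only other case is $K = K(h)$ at the prime $2$.
Here the symmetry induces
\[ x \otimes w \mapsto w \otimes x + v_h\, Qw \otimes Qx, \]
where $Q$ is a Bockstein operation with $Q^2 = 0$ (see \cite{Wur} and \cite[Theorem 2.13]{Str}).
Choose a homogeneous $0 \ne x \in V$ with $Qx = 0$.
For $y \in V$, the $3$-cycle $X \otimes X^{\otimes 2} \to X^{\otimes 2} \otimes X$ sends $x \otimes y \otimes x$ to $y \otimes x \otimes x$.
These two elements must be equal, so $y$ is a multiple of $x$.

(3) The family $\K$ is jointly conservative on a subcategory $\C_0 \subset \C$ which contains $X^{\otimes 5}$ and is closed under finite colimits.
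In (a) we take $\C_0 = \C$, since a complex over a noetherian ring vanishes if all of its derived fibres do \cite[Lemma 2.12]{Nee}.
In (b) we take $\C_0 = \C$ by definition.
In (c) we take the $G$-spectra with bounded below geometric fixed points, and use the Hurewicz theorem and the joint conservativity of the $\Phi^H$.
In (d) we take the pointed $G$-spaces with simply connected fixed points, and use Whitehead's theorem.

\begin{proof}[Proof of Theorem \ref{thm:rank}]
Clearly (i) implies (ii), and (ii) implies (iii) by (0).

Assume (iii).
Fix $K \in \K$ with $V = K_*X \ne 0$, and let $\iota: \M_K \to \tel_X\M_K$ be the $\C$-linear functor left adjoint to $(W_i)_i \mapsto W_0$.
We first show that $\iota K \ne 0$.
Choose an infinite cardinal $\kappa \ge \dim V$, and let $U$ be the free graded $K_*$-module with $\kappa$ generators in every degree.
Then $V \otimes U \cong U$.
Let $W$ be a $K$-module with $\pi_*W = \Hom_{K_*}(U, K_*)$.
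We have
\[ \pi_*\Hom(X, W) \cong \Hom_{K_*}(V, \pi_*W) \cong \Hom_{K_*}(V \otimes U, K_*) \cong \pi_*W, \]
so $\Hom(X, W) \simeq W$.
Thus $(W, W, \dots)$ is a naive $X$-spectrum.
The group of homotopy classes of maps from $\iota K$ to it is $\pi_0W \ne 0$.
So $\iota K \ne 0$, and $\iota$ is faithful by (1).

By (iii) there are equivalences of $\C$-modules
\[ \tel_X\M_K \simeq \tel_X\C \otimes_\C \M_K \simeq \C[X^{-1}] \otimes_\C \M_K. \]
In $\C[X^{-1}]$ the object $X$ is invertible, and hence $3$-symmetric \cite[Lemma 4.17]{Dug}.
So the $3$-cycles act trivially on $X^{\otimes 3} \otimes \iota K \simeq \iota(X^{\otimes 3} \otimes K)$.
By faithfulness they act trivially on $X^{\otimes 3} \otimes K$, and (iv) follows from (2).

Finally assume (iv).
Each $K_*(X^{\otimes 5})$ has dimension at most one, and so has an abelian automorphism group.
The perfect group $A_5$ must therefore act trivially on it.
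In situations (a)--(c), the category $\C_0$ of (3) is a stable symmetric monoidal subcategory containing $X$, and (i) follows by applying Theorem \ref{thm:cons} to it.
In situation (d) we apply Proposition \ref{prop:unstable} to the reduced chain functors $\tilde C_*((-)^H, k): \C \to D(k)$.
\end{proof}

\appendix
\section{Failure of descent for the other cycles}

\begin{thm} \label{thm:sharp}
Let $n$ be even or $n = 3$.
There exist a stable presentably symmetric monoidal $\infty$-category $\D$, a space $B$ and an object
\[ X \in \Fun(B, \D) \simeq \lim_B \D \]
such that all values of $X$ are $n$-symmetric but $X$ is not.
In particular Theorems \ref{thm:descent} and \ref{thm:cons} both fail for these $n$, and a $5$-symmetric object need not be $3$-symmetric.
\end{thm}

Both examples use the same test.
The action of an $n$-cycle on $X^{\otimes n}$ defines a functor $T: S^1 \times B \to \D$.
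If $X$ is $n$-symmetric, then $T$ is equivalent to the pullback of $X^{\otimes n}$ along the projection to $B$.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $n$ be even.
Take $\D = \Sp$ and $B = S^1$.
Let $L$ be the M\"obius bundle on $B$, and let $X$ be the stable spherical fibration of $L \oplus \R$.
Its values are $2$-spheres, on whose smash powers every permutation has degree one.

The functor $T$ is the stable spherical fibration of $(L \oplus \R) \otimes \rho$, where $\rho$ is the flat bundle on $S^1$ whose monodromy is the permutation matrix of an $n$-cycle.
This matrix has determinant $-1$, so $\rho \cong L' \oplus \R^{n-1}$ with $L'$ the M\"obius bundle on the first factor.
Put $x = w_1(L)$ and $y = w_1(L')$, so that $x^2 = y^2 = 0$.
The total Stiefel--Whitney class of $T$ is
\[ (1+x+y)(1+y)(1+x)^{n-1} = 1 + xy. \]
Thus $w_2(T) \ne 0$, and $T$ is not pulled back from $B$.

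Now let $n = 3$.
Take $\D = \Fun(\Delta^1, D(\F_3))$ with the pointwise tensor product, and $B = BC_3$.
A generator $\xi \in H^1(B, \F_3)$ is a map $\F_3 \to \F_3[1]$ of constant functors on $B$, and so defines an object $X \in \Fun(B, \D)$.
Each value of $X^{\otimes 3}$ is the zero map $\F_3 \to \F_3[3]$.
As $\pi_1\Map(\F_3, \F_3[3]) = 0$, its automorphism group in $h\D$ is $\F_3^\times \times \F_3^\times$, which has no element of order $3$.
So the values of $X$ are $3$-symmetric.
They are therefore $5$-symmetric, and by Theorem \ref{thm:descent} so is $X$.

The group $C_3$ acts trivially on $\F_3[1]^{\otimes 3} \simeq \F_3[3]$, since the space of automorphisms of this object is the discrete group $\F_3^\times$.
So the $C_3$-equivariant object $X^{\otimes 3}$ is a map $\F_3 \to \F_3[3]$ of constant functors on $BC_3 \times B$.
Its class is the total Steenrod power of $\xi$, which by \cite[Chapter VII]{SE} equals
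\[ \pm\, \beta u \cdot \xi \pm u \cdot \beta\xi \in H^3(BC_3 \times B, \F_3). \]
Here $u$ generates $H^1$ of the first factor and $\beta$ is the Bockstein.
The restriction of this class to $S^1 \times B$ is $\pm u \cdot \beta\xi \ne 0$, so the map $T$ is not null.
Its restriction to $B$ is zero, so the map $X^{\otimes 3}$ is null.
Hence $T$ is not pulled back from $B$, and $X$ is not $3$-symmetric.
\end{proof}

\begin{thebibliography}{BEH+21}

\bibitem[Bac21]{Bac} T.~Bachmann, \emph{Remarks on \'etale motivic stable homotopy theory}, with an appendix by T.~Bachmann and M.~Hoyois, arXiv:2104.06002.

\bibitem[BC99]{BC} A.~J.~Berrick and C.~Casacuberta, \emph{A universal space for plus-constructions}, Topology \textbf{38} (1999).

\bibitem[BEH+21]{BEH} T.~Bachmann, E.~Elmanto, M.~Hoyois, A.~A.~Khan, V.~Sosnilo and M.~Yakerson, \emph{On the infinite loop spaces of algebraic cobordism and the motivic sphere}, \'Epijournal G\'eom. Alg\'ebrique \textbf{5} (2021), arXiv:1911.02262.

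\bibitem[BH21]{BH} T.~Bachmann and M.~Hoyois, \emph{Norms in motivic homotopy theory}, Ast\'erisque \textbf{425} (2021).

\bibitem[Bra14]{Bra} M.~Brandenburg, \emph{Tensor categorical foundations of algebraic geometry}, arXiv:1410.1716.

\bibitem[Cam23]{Cam} T.~Campion, \emph{Free duals and a new universal property for stable equivariant homotopy theory}, arXiv:2302.04207.

\bibitem[Dug14]{Dug} D.~Dugger, \emph{Coherence for invertible objects and multigraded homotopy rings}, Algebr. Geom. Topol. \textbf{14} (2014).

\bibitem[EST23]{EST} D.~Enders, A.~Schemaitat and A.~Tikuisis, \emph{Corrigendum to ``K-theoretic characterization of $C^*$-algebras with approximately inner flip''}, arXiv:2303.11106.

\bibitem[Fox53]{Fox} R.~H.~Fox, \emph{Free differential calculus I}, Ann. of Math. \textbf{57} (1953).

\bibitem[Hov01]{Hov} M.~Hovey, \emph{Spectra and symmetric spectra in general model categories}, J. Pure Appl. Algebra \textbf{165} (2001).

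\bibitem[HS99]{HS} M.~Hovey and N.~Strickland, \emph{Morava $K$-theories and localisation}, Mem. Amer. Math. Soc. \textbf{139} (1999), no.~666.

\bibitem[Lur17]{HA} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem[Mor12]{Mor} F.~Morel, \emph{$\mathbb A^1$-algebraic topology over a field}, Lecture Notes in Math. 2052, Springer, 2012.

\bibitem[Nee92]{Nee} A.~Neeman, \emph{The chromatic tower for $D(R)$}, Topology \textbf{31} (1992).

\bibitem[Nik17]{Nik} T.~Nikolaus, \emph{The group completion theorem via localizations of ring spectra}, note, 2017.

\bibitem[Rob89]{Robinson} A.~Robinson, \emph{Obstruction theory and the strict associativity of Morava $K$-theories}, in Advances in homotopy theory, London Math. Soc. Lecture Note Ser. 139, 1989.

\bibitem[Rob15]{Rob} M.~Robalo, \emph{$K$-theory and the bridge from motives to noncommutative motives}, Adv. Math. \textbf{269} (2015).

\bibitem[SE62]{SE} N.~E.~Steenrod and D.~B.~A.~Epstein, \emph{Cohomology operations}, Ann. of Math. Stud. 50, Princeton, 1962.

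\bibitem[Str99]{Str} N.~Strickland, \emph{Products on $MU$-modules}, Trans. Amer. Math. Soc. \textbf{351} (1999).

\bibitem[Tik16]{Tik} A.~Tikuisis, \emph{K-theoretic characterization of $C^*$-algebras with approximately inner flip}, Int. Math. Res. Not. (2016), arXiv:1505.00572.

\bibitem[Voe98]{Voe} V.~Voevodsky, \emph{$\mathbb A^1$-homotopy theory}, Doc. Math., Extra Vol. ICM I (1998).

\bibitem[W\"ur86]{Wur} U.~W\"urgler, \emph{Commutative ring-spectra of characteristic $2$}, Comment. Math. Helv. \textbf{61} (1986).

\bibitem[WW19]{WW} K.~Wickelgren and B.~Williams, \emph{The simplicial EHP sequence in $\mathbb A^1$-algebraic topology}, Geom. Topol. \textbf{23} (2019).

\end{thebibliography}

\end{document}
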